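\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{declaration}[theorem]{Declaration}
\newtheorem{notation}[theorem]{Notation}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\textup{(\alph*)}}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*$^\circ$}

\newcommand{\Hi}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\Gm}{\mathcal{G}}
\newcommand{\ns}{\mathrm{NS}}
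\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\pmax}{\mathbb{P}_{\max}}
\newcommand{\proj}{\mathord{\downarrow}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\crit}{crit}

\title{Short Proofs of Two Theorems of Kasum and Veli\v ckovi\'c}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasum and Veli\v ckovi\'c characterized by games the infinitary propositional formulas that acquire a model in a proper, semiproper, or stationary set preserving extension. We prove the three characterizations by one short argument. We then prove their sufficient condition for the third case using a new poset without side conditions. It consists of the consistent formulas built from letters by countable conjunctions and arbitrary disjunctions. The same poset gives a short proof of the Asper\'o--Schindler theorem that $\mathsf{MM}^{++}$ implies $(*)$.
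\end{abstract}

\tableofcontents

\section{Introduction}

An infinitary propositional formula may have no model in $V$ and yet acquire one by forcing. A formula describing a surjection of $\omega$ onto $\omega_1^V$ is an example. It is natural to ask how mild the forcing can be.

\begin{definition}
A formula, or a set of formulas, is \emph{consistent} iff some poset adds a model for it. It is \emph{proper-consistent}, \emph{semiproper-consistent}, or \emph{ssp-consistent} iff this poset can be taken to be proper, semiproper, or stationary set preserving (ssp), respectively.
\end{definition}

Kasum and Veli\v ckovi\'c \cite{KV} attach to a formula $\phi$ and a cardinal $\kappa$ three games $\Gm^{\mathrm p}_\kappa(o)$, $\Gm^{\mathrm{sp}}_\kappa(o)$, and $\Gm^{\mathrm{ssp}}_\kappa(o)$. In each, Player II builds finite approximations to a model, accompanied by side conditions, in response to questions of Player I. Their main theorem is the following.

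\begin{theorem}[Kasum--Veli\v ckovi\'c]\label{main}
Assume that the inaccessible cardinals form a proper class. For every infinitary propositional formula $\phi$ in negation normal form, these two statements are equivalent:
\begin{parts}
\item $\phi$ is proper-consistent (resp.\ semiproper-consistent, ssp-consistent);
\item there is an inaccessible $\kappa$ such that Player II wins $\Gm^{\mathrm p}_\kappa(o)$ (resp.\ $\Gm^{\mathrm{sp}}_\kappa(o)$, $\Gm^{\mathrm{ssp}}_\kappa(o)$).
\end{parts}
\end{theorem}

The original proof treats the three cases in turn.\footnote{See \cite[Sections 4, 6, and 7]{KV}.} To get from (a) to (b), it passes to a complete Boolean algebra, invokes the determinacy of closed games, and defeats a strategy for Player I while maintaining a Boolean value that is (semi)generic for all side conditions. Maintaining this value takes a predensity argument in the proper case and a further argument in the semiproper case, where the side conditions grow. The ssp case also uses a lemma of Feng, Jech, and Zapletal.\footnote{\cite[Lemma 4.8]{FJZ}.}

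We instead fix a generic filter $G$ and consider the positions that are true in $V[G]$. The difficult questions of Player I are then answered by one appeal to the elementarity of $M[G]$, without changing $G$. The argument is the same in all three games, and it needs none of the tools just listed. The way in which two positions are amalgamated comes from \cite{KV}, as does the idea of our proof that (b) implies (a).

The second general theorem of \cite{KV} abstracts the construction of Asper\'o and Schindler \cite{AS}. It concerns \emph{AS goodness}, which says that models of $\phi$ can be extended along generic elementary embeddings.\footnote{See Definition \ref{asgood} and Corollary \ref{ascor}.}

\begin{theorem}[Kasum--Veli\v ckovi\'c]\label{second}
If $\phi$ is AS-good at an inaccessible $\kappa$, then $\phi$ is ssp-consistent and Player II wins $\Gm^{\mathrm{ssp}}_\kappa(o)$.
\end{theorem}

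Here we use a different poset altogether. The posets of \cite{AS}, \cite{Viale}, and \cite[Section 8]{KV} are the last terms of recursively defined hierarchies. Their conditions mention countable models, over which the generic filter is promised to be generic for earlier terms.\footnote{For related constructions, see \cite{DV}, \cite{Lau}, and \cite{Lietz}.} We force with the consistent formulas obtained from letters by countable conjunctions and arbitrary disjunctions. The truth of such formulas is preserved along elementary embeddings, and one such formula can force a countable ordinal into a given club. Consequently, no hierarchy, side conditions, auxiliary games, or $\diamondsuit$-sequences are needed.

Forcing with consistent infinitary formulas is an old idea.\footnote{See \cite{Man} and \cite{SV}. Woodin's extender algebra is another instance.} The device of taking a generic for a small subposet, moving it by an embedding, and pulling a consistency statement back to $V$ is due to Asper\'o and Schindler, who built on Jensen's $\mathcal L$-forcing and on \cite{CS}. What is new, as far as we know, is the choice of formulas and the observation that it makes side conditions unnecessary.

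The paper is arranged as follows.
\begin{description}
\item[Sec.\ \ref{sec:prelim}] We recall problems and virtual models.
\item[Sec.\ \ref{sec:games}] We define the games and prove Theorem \ref{main}. This proof does not use the later sections.
\item[Sec.\ \ref{sec:good}] We introduce the new poset and prove Theorem \ref{second}.
\item[Sec.\ \ref{sec:star}] We use that poset and standard facts about $\pmax$ to derive $(*)$ from $\mathsf{MM}^{++}$.
\end{description}
No result of \cite{KV} is assumed.

\section{Problems and Virtual Models}\label{sec:prelim}

The notions in this section are taken from \cite{KV}. The games are defined in terms of the following combinatorial substitute for a formula.

\begin{definition}
A \emph{problem} is a pair $(\Hi,\dd)$, where $\Hi$ is a poset with a maximum and $\dd$ is a family of predense subsets of $\Hi$.\footnote{In \cite{KV}, compatible pairs must also have infima. We will not need this.} A \emph{solution} is a filter on $\Hi$ that meets every member of $\dd$.
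\end{definition}

Let $\phi$ be a consistent formula in negation normal form. Its problem has as $\Hi$ the finite consistent sets of subformulas of $\phi$ and their negations that contain $\phi$, ordered by $\supseteq$. The family $\dd$ consists of the sets
\[
\{w:\psi\in w\text{ or }\neg\psi\in w\},\qquad
\{w:\neg\textstyle\bigvee X\in w\text{ or }w\cap X\neq\emptyset\},
\]
where $\psi$ and $\bigvee X$ are subformulas of $\phi$.\footnote{The translation in \cite[Section 2]{KV} omits the negations and defines the dense sets by implications, which the maximum $\{\phi\}$ can satisfy vacuously. We have adjusted it to obtain the intended equivalence. Our results hold for all problems, so they do not depend on this choice. For inconsistent $\phi$, the set $\Hi$ is empty and Player II has no first move.}

\begin{lemma}\label{translation}
In any generic extension, $\phi$ has a model if and only if its problem has a solution.
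\end{lemma}
\begin{proof}
The elements of $\Hi$ that are true in a given model form a solution. Given a solution $F$, make exactly the letters in $\bigcup F$ true. By induction, every subformula in $\bigcup F$ is true.
\end{proof}

\begin{declaration}
Until the end of Section \ref{sec:games}, $(\Hi,\dd)$ is a problem, $\kappa$ is inaccessible, and $\theta:=(2^\kappa)^+$.
\end{declaration}

A \emph{beth-fixed point} is an uncountable $\lambda$ such that $V_\lambda$ exists and has size $\lambda$. Note that $\kappa$ is definable in $H_\theta$ as the largest beth-fixed point.

\begin{definition}\leavevmode
\begin{parts}
\item A \emph{virtual model} is a countable set $M$ such that $M\prec\widehat M\models\mathsf{ZFC}^-$, where $\widehat M$ is the transitive closure of $M$. We put $\delta_M:=M\cap\omega_1$.

\item For $X\subseteq\widehat M$, $\Hull(M,X)$ is the set of all values $f(x_1,\dots,x_n)$, where $f\in M$ and $x_1,\dots,x_n\in X$. It is the least elementary submodel of $\widehat M$ that includes $M\cup X$. We write $\Hull(M,q)$ for $\Hull(M,\{q\})$.

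\item $\Cor$ is the class of virtual models $M$ for which there is a largest ordinal $\lambda_M$ with $V_{\lambda_M}\in M$, this ordinal is a beth-fixed point, and $\widehat M=\Hull(M,V_{\lambda_M})$.

\item A \emph{vm-chain} is a subset of $\Cor$ on which $M\mapsto\delta_M$ is injective and in which $\delta_M<\delta_N$ implies $M\in N$ and $\lambda_M<\lambda_N$.

\item $M\proj\lambda$ is the image of $M$ under the transitive collapse of $\Hull(M,V_\lambda)$.

\item A \emph{lifting} of $M\in\Cor$ is an elementary $\rho:\widehat M\to H_\theta$ that fixes $V_{\lambda_M}$ pointwise.\footnote{The range of such a $\rho$ is $\Hull(\rho[M],V_{\lambda_M})$, so $M=\rho[M]\proj\lambda_M$ and $\rho$ is the anti-collapse. Thus, the restrictions $\rho\restriction M$ are exactly the liftings of $M$ to elementary submodels of $H_\theta$ in the sense of \cite{KV}.}

\item A \emph{cut} for $M\prec H_\theta$ is a beth-fixed point $\lambda<\kappa$ with $\kappa\cap\Hull(M,V_\lambda)\subseteq\lambda$.
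\end{parts}
\end{definition}

If $M\in\Cor$, then $|\widehat M|=\lambda_M$. This has two consequences. First, if $M\in N$ are members of a vm-chain, then $M\in V_{\lambda_N}$, so $N$ contains an enumeration of $M$ and $M\subseteq N$. Second, if $M\prec M'\prec\widehat M$ and $M'$ is countable, then $M'\in\Cor$, $\lambda_{M'}=\lambda_M$, and $M'$ has the same liftings as $M$.

\begin{lemma}\label{cut}
Suppose that $M\prec H_\theta$ is countable. Then $M$ has a cut. For every cut $\lambda$, we have $M\proj\lambda\in\Cor$ and $\lambda_{M\proj\lambda}=\lambda$, and the anti-collapse is a lifting of $M\proj\lambda$ that sends $\lambda$ to $\kappa$.
\end{lemma}
\begin{proof}
If $f\in M$ and $\alpha\in M\cap\kappa$, then $\sup(\kappa\cap f[V_\alpha])\in M\cap\kappa$. Hence the beth-fixed point $\sup(M\cap\kappa)$ is a cut. For any cut $\lambda$, the model $\Hull(M,V_\lambda)$ has size $\lambda$ and meets $V_\kappa$ exactly in $V_\lambda$. Its collapse therefore fixes $V_\lambda$ pointwise, sends $V_\kappa$ to $V_\lambda$, and does not have $V_{\lambda+1}$ in its range.
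\end{proof}

We will use two textbook facts about forcing. Let $M\in\Cor$, let $\Q\in M\cap V_{\lambda_M}$ be a poset, and let $G$ be $V$-generic for $\Q$. Then $M[G]:=\{\tau^G:\tau\in M\}$ is an elementary submodel of $\widehat M[G]$ that includes $M\cup\{G\}$. Moreover, every lifting $\rho$ of $M$ extends, by $\tau^G\mapsto\rho(\tau)^G$, to an elementary $\rho:\widehat M[G]\to H_\theta[G]$ with $\rho(G)=G$.

\section{Proper, Semiproper, and Ssp Consistency}\label{sec:games}

\begin{notation}
We put $\Omega:=\Ord$ in the proper case and $\Omega:=\omega_1^V$ in the other two cases.
\end{notation}

Thus, a condition is generic (resp.\ semigeneric) for $M$ iff it forces $M[\dot G]\cap\Omega\subseteq M$. For a lifting $\rho$, we have $\xi\in\Omega$ iff $\rho(\xi)\in\Omega$.

\begin{definition}
A \emph{precondition} is a pair $p=(w_p,\M_p)\in V_\kappa$, where $w_p\in\Hi$ and $\M_p$ is a finite vm-chain. We write $r\leq p$ iff $w_r\leq w_p$ and for every $N\in\M_p$ there is $X\subseteq V_{\lambda_N}$ such that
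\[
\Hull(N,X)\in\M_r\quad\text{and}\quad\Hull(N,X)\cap\Omega\subseteq N.
\]
The largest precondition is $o:=(1_\Hi,\emptyset)$. We say that $r$ \emph{captures} a countable $M\prec H_\theta$ iff $M\proj\lambda\in\M_r$ for some cut $\lambda$ for $M$.
\end{definition}

\begin{definition}
There are three kinds of \emph{questions} at a precondition $p$. An \emph{answer} is a precondition $r\leq p$ with the property indicated.
\begin{enumerate}[label=(Q\arabic*)]
\item The question is a set $D\in\dd$. We require that $w_r\leq w$ for some $w\in D$.

\item In the proper and semiproper cases, the question is a countable $M\prec H_\theta$ with $p\in M$. We require that $r$ capture $M$.

In the ssp case, it is a pair $(U,S)$, where $U\subseteq H_\theta$ and $S\subseteq\omega_1$ is stationary. We require that $r$ capture some $M\prec(H_\theta,\in,\kappa,p,U)$ with $\delta_M\in S$.

\item The question is a pair $(M,E)$, where $E\in M\in\M_p$ and $p\in\rho(E)$ for some lifting $\rho$ of $M$. We require that $r\leq q$ for some $q\in E$ with $\Hull(M,q)\cap\Omega\subseteq M$.
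\end{enumerate}
In the game $\Gm_\kappa(o)$, Player II opens with a precondition $p_{-1}$. In round $n<\omega$, Player I asks a question at $p_{n-1}$ and Player II gives an answer $p_n$. Player II wins a play iff she never fails to move.
\end{definition}

These are the games $\Gm^{\mathrm p}_\kappa(o)$, $\Gm^{\mathrm{sp}}_\kappa(o)$, and $\Gm^{\mathrm{ssp}}_\kappa(o)$ of \cite{KV}. To see this in the proper case, note that each element of $\widehat M$ is in the range of a function in $M$ whose domain is an ordinal. Hence a hull of $M$ with no new ordinals equals $M$. For $\Omega=\Ord$, the order on chains is therefore $\supseteq$, and (Q3) requires that $q\in M$.

\begin{definition}
A set $C$ of preconditions is \emph{safe} iff it is non-empty and every question at a member of $C$ has an answer in $C$.
\end{definition}

Player II has a winning strategy if and only if there is a safe set. Indeed, the moves made by a winning strategy form a safe set, and she wins by staying inside any safe set.

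\begin{proposition}\label{safe to poset}
Suppose that $C$ is safe. Then $(C,\leq)$ is proper (resp.\ semiproper, ssp) and adds a solution.
\end{proposition}
\begin{proof}\leavevmode
\begin{steps}
\item If $g$ is generic for $C$, then the $w_p$ for $p\in g$ generate a filter on $\Hi$. By (Q1) and density, it is a solution.

\item Suppose that $p\in C$ captures $M$ and $(C,\leq)\in M$. We claim that $p$ forces $M[\dot g]\cap\Omega\subseteq M$. Let $\tau\in M$ be a name for an element of $\Omega$, let $E$ be the set of conditions deciding $\tau$, and let $f:E\to\Omega$ give the decided value. Then $E,f\in M$. It suffices to show that $f(p')\in M$ for every $p'\in E$ below $p$.

\item Let $\lambda$ witness that $p$ captures $M$, let $\rho$ be the anti-collapse, and let $\rho(\bar E,\bar f)=(E,f)$. Some $N\in\M_{p'}$ is a hull of $M\proj\lambda$ with no new elements of $\Omega$. Since $\rho$ is a lifting of $N$, the pair $(N,\bar E)$ is a question at $p'$. Let $r\in C$ answer it, as witnessed by $q\in\bar E$.

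\item We have $\bar E=E\cap V_\lambda$, so $q\in E$. As $r\leq p',q$, we get $f(p')=f(q)=\rho(\bar f(q))$. Moreover,
\[
\bar f(q)\in\Hull(N,q)\cap\Omega\subseteq N\cap\Omega\subseteq M\proj\lambda .
\]
Hence $f(p')\in M$, proving the claim.

\item In the proper and semiproper cases, the claim and (Q2) finish the proof, since $\theta>2^{|C|}$. In the ssp case, let $p\in C$, let $S$ be stationary, and let $\dot K\in H_\theta$ name a club in $\omega_1^V$. Ask $(U,S)$ at $p$, where $U:=\{(C,\leq,\dot K)\}$. An answer in $C$ is semigeneric for some $M\ni\dot K$ with $\delta_M\in S$, so it forces $\delta_M\in\dot K\cap S$.\qedhere
\end{steps}
\end{proof}

We turn to the converse.

\begin{declaration}\label{decl Q}
Suppose that $\Hi\in V_\kappa$ and that $\Q\in V_\kappa$ is a proper (resp.\ semiproper, ssp) poset adding a solution. Let $\dot F\in V_\kappa$ name one, and let $z:=(\Hi,\Q,\dot F)$.
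\end{declaration}

\begin{definition}\label{true}
Suppose that $G$ is $V$-generic for $\Q$. Then $R_G$ is the set of preconditions $p\in V$ such that $w_p\in\dot F^G$ and, for every $M\in\M_p$,
\begin{parts}
\item $z\in M\cap V_{\lambda_M}$ and $M\models$ ``$\lambda_M$ is the largest beth-fixed point'',
\item $M[G]\cap\Omega\subseteq M$.
\end{parts}
\end{definition}

We think of $R_G$ as the set of preconditions that are true in $V[G]$. Clause (a) ensures that every lifting of $M$ fixes $z$ and sends $\lambda_M$ to $\kappa$.

\begin{lemma}\label{top}
Suppose that $p\in R_G$ and that $M\prec H_\theta$ is a countable model in $V$ with $p,z\in M$ and $M[G]\cap\Omega\subseteq M$. Then some $r\leq p$ in $R_G$ captures $M$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a cut for $M$ and let $r:=(w_p,\M_p\cup\{M\proj\lambda\})$. This is a precondition because $p\in M\cap V_\kappa=(M\proj\lambda)\cap V_\lambda$. The anti-collapse fixes $z$, sends $\lambda$ to $\kappa$, and extends to an isomorphism of $(M\proj\lambda)[G]$ with $M[G]$. Hence $M\proj\lambda$ satisfies (a) and (b).
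\end{proof}

The next lemma is the main point.

\begin{lemma}\label{reflect}
Suppose that $p\in R_G$. Then every question $(M,E)$ of kind \textup{(Q3)} at $p$ has an answer in $R_G$.
\end{lemma}
\begin{proof}\leavevmode
\begin{steps}
\item Let $\rho$ be a lifting of $M$ with $p\in\rho(E)$, extended to $\widehat M[G]$. Let $\lambda:=\lambda_M$ and $\N:=\{N\in\M_p:\delta_N<\delta_M\}\in M\cap V_\lambda$.

\item The model $\rho[M[G]]\prec H_\theta[G]$ contains $V_\kappa=\rho(V_\lambda)$, $z$, and $G$, so it contains $R_G$. It also contains $\rho(E)$ and $\N$. Hence it contains some $q$ such that
\[
q\in R_G\cap\rho(E)\quad\text{and}\quad\N\subseteq\M_q,
\]
because $p$ has these properties. The preimage of $q$ lies in $V_\lambda$, so it equals $q$. Thus $q\in E\cap V_\lambda\cap M[G]$.

\item For $N\in\M_p\setminus\N$, let $N':=\Hull(N,q)$. Since $q\in M[G]\subseteq N[G]$, we have $N'\subseteq N[G]$, and so $N'[G]=N[G]$. Consequently,
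\[
N'\cap\Omega\subseteq N'[G]\cap\Omega\subseteq N.
\]
In particular, $\delta_{N'}=\delta_N$, and $N'$ inherits (a) and (b) from $N$.

\item Pick $w\in\dot F^G$ below $w_p$ and $w_q$, and put
\[
r:=\bigl(w,\ \M_q\cup\{N':N\in\M_p\setminus\N\}\bigr).
\]
Then $\M_r$ is a vm-chain. Indeed, each member of $\M_q$ belongs to $V_\lambda$ and to each $N'$. If $N_0\in N_1$ are in $\M_p\setminus\N$, then $N_0'\in N_1'$, being definable from $N_0$ and $q$.

\item Thus $r\in R_G$ and $r\leq q$. Step $3^\circ$ and $\N\subseteq\M_q$ give $r\leq p$ and $\Hull(M,q)\cap\Omega\subseteq M$.\qedhere
\end{steps}
\end{proof}

\begin{proposition}\label{poset to safe}
Under the assumptions of Declaration \ref{decl Q}, there is a safe set.
\end{proposition}
\begin{proof}\leavevmode
\begin{steps}
\item Let $C$ consist of all $p$ such that $\M_p\neq\emptyset$ and some condition in $\Q$ forces $p\in R_{\dot G}$. Fix a question at some $p\in C$. It suffices to find an answer in $R_G$ for some generic $G$.

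\item For (Q1) and (Q3), take any $G$ with $p\in R_G$. In the first case, strengthen $w_p$ inside the solution $\dot F^G$. In the second, apply Lemma \ref{reflect}.

\item Consider a question $M$ of kind (Q2) in the proper or semiproper case. We have $z\in M$, since $z$ belongs to a countable member of $\M_p\subseteq M$. By elementarity, some $b\in\Q\cap M$ forces $p\in R_{\dot G}$. Let $G$ contain an extension of $b$ that is (semi)generic for $M$, and apply Lemma \ref{top}.

\item Consider a question $(U,S)$ in the ssp case, and take any $G$ with $p\in R_G$. In $V$, choose a continuous increasing chain of countable $M_\alpha\prec(H_\theta,\in,\kappa,p,U)$, $\alpha<\omega_1$, with $\alpha\cup\{z\}\subseteq M_\alpha$. In $V[G]$, club many $\alpha$ satisfy $M_\alpha[G]\cap\omega_1=\alpha$. One of them is in $S$, and Lemma \ref{top} applies to this $M_\alpha$.

\item Finally, $o\in R_G$ for every $G$. Step $3^\circ$ with any $M\ni z$, or step $4^\circ$ with any question, applied to $p=o$ shows that $C\neq\emptyset$.\qedhere
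\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{translation}, we may replace $\phi$ by its problem. Proposition \ref{safe to poset} shows that (b) implies (a). If $\Q$ witnesses (a), then Proposition \ref{poset to safe} gives (b) at every inaccessible $\kappa$ with $\Hi,\Q\in V_\kappa$.
\end{proof}

\section{AS Goodness}\label{sec:good}

\begin{notation}
From now on, $\eta:=\omega_1^V$. The target of an elementary embedding $j:V\to W$ is always transitive.
\end{notation}

\begin{definition}[\cite{KV}]\label{asgood}
Suppose that $\kappa$ is inaccessible and $\Hi\in V_\kappa$. The problem $(\Hi,\dd)$ is \emph{AS-good} at $\kappa$ iff for each stationary $S\subseteq\omega_1$, the following holds in $V^{\Col(\omega,<\kappa)}$. For each solution $F$, there are an elementary $j:V\to W$ with $\crit(j)=\eta\in j(S)$ and a solution $F^*\supseteq j[F]$ of $(j(\Hi),j(\dd))$. A consistent formula is \emph{AS-good} at $\kappa$ iff its problem is.
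\end{definition}

We isolate a class of formulas whose truth passes from $F$ to $F^*$. A valuation is identified with the set of letters that it makes true.

\begin{definition}
Suppose that $L$ is a set of letters. The \emph{positive formulas} form the least class that includes $L$ and is closed under arbitrary disjunctions and countable conjunctions. Among them are $\top:=\bigwedge\emptyset$ and $\bot:=\bigvee\emptyset$. A \emph{rule} is an implication $u\Rightarrow\psi$, where $u$ is a finite conjunction of letters and the \emph{conclusion} $\psi$ is positive.
\end{definition}

\begin{declaration}
Let $\Gamma$ be a consistent set of rules, and let $\chi>\omega_1$ be the least regular cardinal with $L,\Gamma\in H_\chi$.
\end{declaration}

\begin{definition}
The poset $\PP_\Gamma$ consists of all positive $p\in H_\chi$ such that $\Gamma\cup\{p\}$ is consistent. We put $p\leq q$ iff $\Gamma\cup\{p,\neg q\}$ is inconsistent.

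A \emph{fragment} is a set $\ff\subseteq H_\chi$ of positive formulas that contains the letters and the conclusions of the rules in $\Gamma$, and is closed under subformulas and finite conjunctions.
\end{definition}

The next lemma applies in particular to the largest fragment, that is, to $\PP_\Gamma$ itself.

\begin{lemma}\label{generic model}
Suppose that $\ff$ is a fragment and that $g$ is $V$-generic for $\PP_\Gamma\cap\ff$. Then the following holds.
\begin{parts}
\item If $\bigvee X\in g$, then $g$ meets $X$.
\item $g\cap L$ is a model of $\Gamma\cup g$.
\end{parts}
\end{lemma}
\begin{proof}
If $q\leq\bigvee X$, then a model of $\Gamma\cup\{q\}$ satisfies some $\psi\in X$, and $q\wedge\psi$ is a condition. This gives (a) by density. If $\bigwedge X\in g$, then $X\subseteq g$. By induction, $g\cap L$ therefore satisfies every member of $g$. Finally, suppose that $u\Rightarrow\psi$ is in $\Gamma$ and the letters of $u$ are in $g$. Any common extension of these letters is below $\psi$, so $\psi\in g$.
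\end{proof}

\begin{lemma}\label{transfer}
Suppose that $j:V\to W$ is elementary in a generic extension $V[h]$. Then the following holds.
\begin{parts}
\item If $\psi$ is positive in $V$, $F\models\psi$, and $j[F]\subseteq F^*$, then $F^*\models j(\psi)$.
\item If a set of formulas $\Delta\in W$ has a model in $V[h]$, then $\Delta$ is consistent in $W$.
\end{parts}
\end{lemma}
\begin{proof}
Part (a) follows by induction on $\psi$, since $j[X]\subseteq j(X)$, with equality if $X$ is countable in $V$. For (b), let $k$ be $V[h]$-generic for a collapse $\Col(\omega,\gamma)$ that makes $\Delta$ hereditarily countable in $W[k]$. The existence of a model is $\Sigma^1_1$ in a code for $\Delta$, so it passes from $V[h][k]$ to $W[k]$.
\end{proof}

\begin{theorem}\label{club}
Suppose that $p\in\PP_\Gamma$ and that $s=(s_\delta:\delta<\eta)$ is a sequence of positive formulas in $H_\chi$. Suppose also that for every model $F$ of $\Gamma\cup\{p\}$ added by a poset of size less than $\chi$, some further generic extension has
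\begin{parts}
\item an elementary $j:V\to W$ with $\crit(j)=\eta$, and
\item a model $F^*\supseteq j[F]$ of $j(\Gamma)\cup\{j(s)_\eta\}$.
\end{parts}
Then $p$ forces that $\{\delta<\eta:\dot G\cap L\models s_\delta\}$ meets every club in $\eta$.
\end{theorem}
\begin{proof}\leavevmode
\begin{steps}
\item Let $p'\leq p$ and let $\dot f$ be a $\PP_\Gamma$-name for a function $\eta\to\eta$. By Lemma \ref{generic model}(b), it suffices to find $\delta>0$ and a condition below $p'$ and $s_\delta$ that forces $\dot f[\delta]\subseteq\delta$.

\item By closing off, choose a fragment $\ff\ni p'$ of size less than $\chi$ such that for every $\alpha<\eta$, every condition in $\ff$ has an extension in $\ff$ that decides $\dot f(\alpha)$. For $\alpha,\delta<\eta$, put
\[
X_{\alpha,\delta}:=\{q\in\PP_\Gamma\cap\ff: q\Vdash_{\PP_\Gamma}\dot f(\alpha)<\delta\},
\qquad
c_\delta:=p'\wedge s_\delta\wedge\bigwedge_{\alpha<\delta}\bigvee X_{\alpha,\delta}.
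\]

\item Each $c_\delta$ is a positive formula in $H_\chi$. If it is a condition, then it forces $\dot f[\delta]\subseteq\delta$ by Lemma \ref{generic model}(a). It remains to show that $\Gamma\cup\{c_\delta\}$ is consistent for some $\delta>0$.

\item Let $g\ni p'$ be $V$-generic for $\PP_\Gamma\cap\ff$. Then $F:=g\cap L$ is a model of $\Gamma\cup g$, and hence of $p$. Let $j$ and $F^*$ be given by the hypothesis. By Lemma \ref{transfer}(a), $F^*\models j(q)$ for all $q\in g$.

\item Let $\alpha<\eta$. By the choice of $\ff$, there are $q\in g$ and $\beta<\eta$ with $q\Vdash_{\PP_\Gamma}\dot f(\alpha)=\beta$. Since $j$ fixes $\alpha$ and $\beta$, we have $j(q)\in j(X)_{\alpha,\eta}$.

\item It follows that $F^*\models j(c)_\eta$. By Lemma \ref{transfer}(b), $j(\Gamma)\cup\{j(c)_\eta\}$ is consistent in $W$. As $0<\eta<j(\eta)$, the elementarity of $j$ yields the required $\delta$.\qedhere
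\end{steps}
\end{proof}

Together with Lemma \ref{translation}, the following corollary proves Theorem \ref{second}.

\begin{corollary}\label{ascor}
Suppose that $(\Hi,\dd)$ is AS-good at $\kappa$. Then some ssp poset in $V_\kappa$ adds a solution, and Player II wins $\Gm^{\mathrm{ssp}}_\kappa(o)$.
\end{corollary}
\begin{proof}
Let $L:=\Hi$ and let $\Gamma$ consist of the rules
\[
\top\Rightarrow 1_\Hi,\qquad w\Rightarrow w',\qquad
v\wedge w\Rightarrow\bigvee\{u:u\leq v,w\},\qquad \top\Rightarrow\bigvee D,
\]
for $v,w\in\Hi$, $w'\geq w$, and $D\in\dd$. The models of $\Gamma$ are exactly the solutions, and likewise for $j(\Gamma)$. Forcing with $\Hi$ adds a solution, so $\Gamma$ is consistent. We have $\chi<\kappa$ and $\PP_\Gamma\in V_\kappa$, and $\PP_\Gamma$ adds a solution by Lemma \ref{generic model}.

Given a stationary $S$, let $s_\delta:=\top$ for $\delta\in S$ and $s_\delta:=\bot$ otherwise. Any extension by a poset of size less than $\kappa$ can be enlarged to a $\Col(\omega,<\kappa)$-extension of $V$. Hence AS goodness gives the hypothesis of Theorem \ref{club} for $p=\top$, and $S$ remains stationary. The assertion about the game now follows from Proposition \ref{poset to safe}.
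\end{proof}

\section{An Example: The Asper\'o--Schindler Theorem}\label{sec:star}

We follow the conventions on $\pmax$ of \cite[Section 2]{AS}. Conditions are certain countable, transitive, generically iterable structures $(N,\in,J,b)$. Such a condition is below another one iff the latter is countable in $N$ and has in $N$ a generic iteration of length $\omega_1^N+1$ whose last model has the form $(K,\in,J\cap K,b)$. A \emph{code} for a countable structure is the elementary diagram of a copy of it on $\omega$, viewed as a real.

\begin{declaration}\label{decl T}
Suppose that
\begin{parts}
\item the nonstationary ideal $\ns$ on $\omega_1$ is saturated,
\item $A\subseteq\omega_1$ and $\hh:=(H_{\omega_2},\in,\ns,A)^V$,
\item $T$ is a tree on $\omega\times\Ord$ such that every member of $p[T]$ codes a $\pmax$ condition,
\item in some generic extension, $\hh$ is a $\pmax$ condition and some member of $p[T]$ codes a condition below it.
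\end{parts}
\end{declaration}

Clause (c) persists to all generic extensions. Indeed, the set of codes of conditions is $\Pi^1_2$, and the disjointness of $p[T]$ from the projection of a Shoenfield tree for its complement is absolute. We use the saturation through a standard fact.\footnote{See \cite[Lemmas 3.8 and 3.10]{Woodin} or \cite[Section 1]{Larson}.}

\begin{fact}[Woodin]\label{lift}
Suppose that $\pi:\hh\to\hh'$ is the embedding given by a generic iteration of $\hh$ in a generic extension. Then $\pi$ extends to an elementary $j:V\to W$ with $j(\hh)=\hh'$.
\end{fact}

The objects that we force are the certificates of \cite{AS} with the side conditions removed. The method of stretching them in Lemmas \ref{stretch}--\ref{extend} is also from \cite{AS}.

\begin{definition}\label{cert}
A \emph{certificate} for $(T,\hh)$, where $\eta=\omega_1^\hh$, consists of
\begin{parts}
\item a generic iteration $(N_\alpha,\sigma_{\alpha\beta}:\alpha\leq\beta\leq\eta)$ of transitive structures $(N_\alpha,\in,J_\alpha,b_\alpha)$, with bijections $e_\alpha:\omega\to N_\alpha$ for $\alpha<\eta$,
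\item a branch $(x,y)$ of $T$, where $x$ is the code for $N_0$ given by $e_0$,
\item an element $\ii_0$ of $N_0$ which, in $N_0$, is a generic iteration of length $\omega_1+1$ of a countable structure, with last model of the form $(K_0,\in,J_0\cap K_0,b_0)$.
\end{parts}
We put $\ii_\alpha:=\sigma_{0\alpha}(\ii_0)$ and write $K_\alpha$ for its last model. We require that
\begin{parts}[start=4]
\item $K_\eta=\hh$.
\end{parts}
\end{definition}

As letters, we take the following statements and their formal negations:
\begin{gather*}
(N_\alpha,\ii_\alpha)\models\varphi(e_\alpha(n_1),\dots,e_\alpha(n_k)),\qquad
\sigma_{\alpha\beta}(e_\alpha(m))=e_\beta(n),\\
\sigma_{\alpha\eta}(e_\alpha(n))=u,\qquad
t\text{ is an initial segment of }(x,y).
\end{gather*}
Here $\alpha\leq\beta<\eta$, $\varphi$ is first-order, $u\in\hh$, and $t\in T$. The \emph{diagram} of a certificate is the set of letters that are true of it.

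Let $\Gamma=\Gamma(T,\hh)$ contain the rules $\top\Rightarrow\ell\vee\ell'$ and $\ell\wedge\ell'\Rightarrow\bot$ for each statement $\ell$ with formal negation $\ell'$, together with rules $\top\Rightarrow\psi$ expressing the following.
\begin{enumerate}[label=(\roman*)]
\item For each $\alpha$, the letters of the first kind give the elementary diagram of a structure on $\omega$. For $\alpha=0$, it satisfies (c).

\item The letters of the second kind give commuting elementary embeddings. Limit stages are direct limits. At successor stages, there is $k\in\omega_1^{N_{\alpha+1}}$ such that every element of $N_{\alpha+1}$ has the form $\sigma_{\alpha,\alpha+1}(f)(k)$ and $\{X:k\in\sigma_{\alpha,\alpha+1}(X)\}$ gives an $N_\alpha$-generic filter of $J_\alpha$-positive sets.

\item The letters of the third kind give embeddings $K_\alpha\to\hh$ that commute with the $\sigma_{\alpha\beta}$. Each $u\in\hh$ is in the range of one of them.

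\item The letters of the fourth kind give a branch of $T$ as in (b).
\end{enumerate}
Positive formulas $\psi$ suffice for this. Once the stages are fixed, the quantifiers in (i) and (ii) range over countable sets. In (iii) and (iv), the universal quantifiers over uncountable sets stand in front, so they merely index separate rules. Existential quantifiers become disjunctions, and negations are absorbed by the letters.

The diagram of a certificate satisfies $\Gamma$. Conversely, every model of $\Gamma$ in a generic extension is such a diagram. By (iv), its first structure is isomorphic to a $\pmax$ condition. By (ii) and iterability, all its structures and their direct limit are well-founded, so we may take them to be transitive. The maps in (iii) then induce an isomorphism of the transitive structures $K_\eta$ and $\hh$, which must be the identity.

\begin{lemma}\label{stretch}
Work in a generic extension and let $\nu$ be its $\omega_1$. Suppose that we have objects as in \textup{(a)--(c)} of Definition \ref{cert}, with $\nu$ in place of $\eta$. Write $\ii_\nu=(M_\alpha,\pi_{\alpha\beta}:\alpha\leq\beta\leq\nu)$, and suppose that $M_\gamma=\hh$ for some $\gamma<\nu$. Then $\pi_{\gamma\nu}$ extends to an elementary $j:V\to W$ with critical point $\eta$, and replacing $y$ by $j\circ y$ gives a certificate for $(j(T),j(\hh))$. Its diagram satisfies $j(\Gamma)$.
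\end{lemma}
\begin{proof}
Fact \ref{lift} gives $j$ with $j(\hh)=M_\nu=K_\nu$ and $j(\eta)=\nu$. The initial segments of $(x,j\circ y)$ are the $j$-images of those of $(x,y)$, so they lie in $j(T)$. Finally, $j(\Gamma)=\Gamma(j(T),j(\hh))$.
\end{proof}

\begin{lemma}
$\Gamma$ is consistent.
\end{lemma}
\begin{proof}
In an extension as in Declaration \ref{decl T}(d), let $N_0$ be coded in $p[T]$ and let $\ii_0$ witness that $N_0$ is below $\hh$. Iterate $N_0$ for $\omega_1$ steps and apply Lemma \ref{stretch} with $\gamma=0$. By Lemma \ref{transfer}(b), $j(\Gamma)$ is consistent in $W$. Hence $\Gamma$ is consistent in $V$.
\end{proof}

\begin{lemma}\label{extend}
Suppose that $F$ is the diagram of a certificate for $(T,\hh)$ in a generic extension and that $S\in N_\eta$ is $J_\eta$-positive. Then some further generic extension has an elementary $j:V\to W$ with $\crit(j)=\eta$ and a certificate for $(j(T),j(\hh))$ which continues the given iteration, satisfies $\eta\in\sigma_{\eta,j(\eta)}(S)$, and has diagram $F^*\supseteq j[F]$.
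\end{lemma}
\begin{proof}\leavevmode
\begin{steps}
\item Make $N_\eta$ countable and let $\nu$ be the new $\omega_1$. Continue the iteration to length $\nu+1$, putting $S$ in the filter used at stage $\eta$, and choose bijections $e_\alpha$ for $\eta\leq\alpha<\nu$. Since $\omega_1^{N_\eta}=\omega_1^\hh=\eta$, we have $\eta\in\sigma_{\eta\nu}(S)$.

\item The map $\sigma_{\eta\nu}$ fixes $\ii_\eta\restriction\gamma$ for each $\gamma<\eta$, as this segment is hereditarily countable in $N_\eta$. Hence $\ii_\nu$ extends $\ii_\eta$, and $M_\eta=\hh$. Lemma \ref{stretch} gives $j\supseteq\pi_{\eta\nu}$ and a certificate. Let $F^*$ be its diagram.

\item Each $u\in\hh$ has the form $\pi_{\gamma\eta}(\bar u)$ with $\gamma<\eta$. Therefore
\[
\sigma_{\eta\nu}(u)=\pi_{\gamma\nu}(\bar u)=\pi_{\eta\nu}(u)=j(u).
\]

\item Letters of the first two kinds are fixed by $j$ and keep their truth values. By step $3^\circ$, $\sigma_{\alpha\eta}(e_\alpha(n))=u$ iff $\sigma_{\alpha\nu}(e_\alpha(n))=j(u)$. Lastly, $t$ is an initial segment of $(x,y)$ iff $j(t)$ is one of $(x,j\circ y)$. Thus $j[F]\subseteq F^*$.\qedhere
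\end{steps}
\end{proof}

\begin{theorem}\label{aslemma}
The poset $\PP_\Gamma$ is ssp. It adds a certificate whose last model is $(N_\eta,\in,\ns\cap N_\eta,A)$, where $\ns$ is computed in the extension.
\end{theorem}
\begin{proof}\leavevmode
\begin{steps}
\item Let $G$ be generic. By Lemma \ref{generic model}, $G\cap L$ is the diagram of a certificate. Let $S=\sigma_{\alpha\eta}(e_\alpha(n))$ be any $J_\eta$-positive set, and let $p\in G$ be the letter stating that $e_\alpha(n)$ is $J_\alpha$-positive.

\item The statement $\delta\in\sigma_{\alpha\eta}(e_\alpha(n))$ is expressed by a positive formula $s_\delta$. Namely, take the disjunction, over $\beta\in[\alpha,\eta)$ and $k,l<\omega$, of the conjunction of the three letters
\[
\sigma_{\alpha\beta}(e_\alpha(n))=e_\beta(k),\qquad
N_\beta\models e_\beta(l)\in e_\beta(k),\qquad
\sigma_{\beta\eta}(e_\beta(l))=\delta .
\]
Lemma \ref{extend} gives the hypothesis of Theorem \ref{club} for $p$ and $s$. Hence $S$ meets every club of $\eta$ in $V[G]$.

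\item Since $K_\eta=\hh$, we have $b_\eta=A$ and $J_\eta\cap H_{\omega_2}^V=\ns^V$. The stationary sets of $V$ are thus $J_\eta$-positive, so $\PP_\Gamma$ is ssp.

\item Each member of $J_\eta$ is disjoint from a tail of the club $\{\omega_1^{N_\alpha}:\alpha<\eta\}$. With step $2^\circ$, this gives $J_\eta=\ns^{V[G]}\cap N_\eta$.\qedhere
\end{steps}
\end{proof}

The passage to $(*)$ uses the same background as in \cite{AS}. The following facts are due to Foreman--Magidor--Shelah, Steel, and Woodin, and are independent of the forcing constructed there.\footnote{See the preliminaries in \cite[Section 2]{AS}, as well as \cite{Steel} and \cite{Woodin}.}

\begin{fact}\label{background}
Assume $\mathsf{MM}^{++}$ and let $A\subseteq\omega_1$ satisfy $\omega_1^{L[A]}=\omega_1$. Let $g_A$ be the set of $\pmax$ conditions that have a generic iteration of length $\omega_1+1$ with last model of the form $(N,\in,\ns\cap N,A)$. Then the following holds.
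\begin{parts}
\item $\ns$ is saturated, and $\hh$ is a $\pmax$ condition in $V^{\Col(\omega,\omega_2)}$.

\item For every open dense $D\subseteq\pmax$ in $L(\mathbb R)$, there is a tree $T$ that projects to the set of codes for members of $D$ and, in $V^{\Col(\omega,\omega_2)}$, to the set of codes for members of a dense subset of $\pmax$.

\item Let $T$ be a tree and let $\varphi$ be $\Sigma_1$. If an ssp poset forces that some $x\in p[T]$ satisfies $(H_{\omega_2},\in,\ns)\models\varphi(x,A)$, then this is true in $V$.

\item If $g_A$ meets every open dense subset of $\pmax$ in $L(\mathbb R)$, then $(*)$ holds.
\end{parts}
\end{fact}

\begin{corollary}[Asper\'o--Schindler]
$\mathsf{MM}^{++}$ implies $(*)$.
\end{corollary}
\begin{proof}
Let $D$ and $T$ be as in Fact \ref{background}(b). Parts (a) and (b) give the assumptions of Declaration \ref{decl T}. By Theorem \ref{aslemma}, an ssp poset forces that some $x\in p[T]$ codes a member of $g_A$. This property of $x$ is $\Sigma_1$ in $A$ over $(H_{\omega_2},\in,\ns)$. By (c), $g_A$ meets $D$ in $V$, and (d) applies.
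\end{proof}

\begin{thebibliography}{Woo10}

\bibitem[AS21]{AS}
D.~Asper\'o and R.~Schindler.
Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$.
\emph{Ann. of Math. (2)}, 193(3):793--835, 2021.

\bibitem[CS09]{CS}
B.~Claverie and R.~Schindler.
Increasing $u_2$ by a stationary set preserving forcing.
\emph{J. Symb. Log.}, 74(1):187--200, 2009.

\bibitem[DV22]{DV}
B.~De Bondt and B.~Veli\v ckovi\'c.
Increasing the second uniform indiscernible by strongly ssp forcing.
arXiv:2212.13797.

\bibitem[FJZ03]{FJZ}
Q.~Feng, T.~Jech, and J.~Zapletal.
On the structure of stationary sets.
arXiv:math/0311514.

\bibitem[KV24]{KV}
O.~Kasum and B.~Veli\v ckovi\'c.
Marginalia to a theorem of Asper\'o and Schindler.
arXiv:2308.08293, version of December 2024.

\bibitem[Lar10]{Larson}
P.~B.~Larson.
Forcing over models of determinacy.
In \emph{Handbook of Set Theory}. Springer, 2010.

\bibitem[Lau24]{Lau}
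D.~Lau.
Forcing with language fragments, extending Namba forcing, and models of theories with constraints in interpretation.
arXiv:2402.01213.

\bibitem[Lie24]{Lietz}
A.~Lietz.
Forcing ``$\mathrm{NS}_{\omega_1}$ is $\omega_1$-dense'' from large cardinals.
arXiv:2403.09020.

\bibitem[Man72]{Man}
R.~Mansfield.
The completeness theorem for infinitary logic.
\emph{J. Symb. Log.}, 37(1):31--34, 1972.

\bibitem[SV21]{SV}
J.~M.~Santiago and M.~Viale.
Boolean valued semantics for infinitary logics.
arXiv:2112.09416.

\bibitem[Ste05]{Steel}
J.~R.~Steel.
$\mathsf{PFA}$ implies $\mathsf{AD}^{L(\mathbb R)}$.
\emph{J. Symb. Log.}, 70(4):1255--1296, 2005.

\bibitem[Via21]{Viale}
M.~Viale.
Another proof that $\mathsf{MM}^{++}$ implies Woodin's axiom $(*)$.
arXiv:2111.03856.

\bibitem[Woo10]{Woodin}
W.~H.~Woodin.
\emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}.
De Gruyter, second edition, 2010.

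\end{thebibliography}
\end{document}
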